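\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\title[Curves and orbits of birational morphisms]{The dynamical Mordell--Lang
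problem for curves under birational morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a birational polynomial self-map of $\bA^d$ over $\C$, where
$d\ge 2$, and let $P$ be a point whose orbit is Zariski dense and avoids the
zeros of the Jacobian of $\Phi$. We show that every curve contains only finitely
many points of the orbit, as the dynamical Mordell--Lang conjecture predicts.
Nothing is assumed about the growth of degrees or heights, and the orbit may
meet the critical locus modulo every prime. For $d=3$ we obtain the conjecture
for curves without the density assumption. The proof uses jets and ergodic
theory to bound the denominators of the iterated preimages of the curve, and
then applies Skolem's method.
\end{abstract}

\maketitle

\section{Introduction}

Mumford showed that the rational points on a curve of genus at least two are
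widely spaced, and Faltings later showed that they are finite in number. The
same two levels of information appear in work on the following conjecture of
Ghioca and Tucker \cite{GT}.

\begin{conjecture}\label{conj:dml}
Let $\Phi$ be an endomorphism of a complex quasiprojective variety $X$, let
$V\subset X$ be a closed subvariety, and let $P\in X(\C)$. Then the set
$\{n\ge0:\Phi^n(P)\in V\}$ is the union of a finite set and finitely many
arithmetic progressions.
\end{conjecture}

For coordinatewise maps of $(\bP^1)^g$, Benedetto, Ghioca, Kurlberg and Tucker
\cite{BGKT} proved an analogue of Mumford's theorem: the return times not
explained by periodic subvarieties are extremely sparse. They also located the
obstacle to finiteness. An orbit that keeps meeting the critical locus modulo
$p$ is contracted $p$-adically, and its return times satisfy equations such as
$n=f(p^n)$ with $f$ analytic. Such an equation can have infinitely many
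solutions \cite[Proposition~7.1]{BGKT}.

In this paper we overcome this obstacle when $V$ is a curve and $\Phi$ is a
birational polynomial map in any number of variables.

\begin{definition}
Let $\Phi:X\to X$ be a birational morphism. We write
$\cO_\Phi(P)$ for the orbit $\{\Phi^n(P):n\ge0\}$, and $\Exc(\Phi)$ for the
closed set of points where $\Phi$ is not a local isomorphism. A closed set
$Z\subset X$ is {\em periodic} if $\Phi^m(Z)\subset Z$ for some $m\ge1$. A
subfield $L$ of the function field of $X$, containing the ground field, is
{\em periodic} if $(\Phi^m)^*L=L$ for some $m\ge1$.
\end{definition}

If $X=\bA^d$, then $\Exc(\Phi)$ is the zero set of the Jacobian determinant.
Periodic subfields correspond to rational fibrations preserved by an iterate.

\begin{theorem}\label{thm:affine}
Let $\Phi:\bA^d\to\bA^d$ be a birational polynomial map over $\C$, and let
$P\in\bA^d(\C)$. Assume that the Jacobian of $\Phi$ is nonzero at $\Phi^n(P)$
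for all large $n$. If $\cO_\Phi(P)$ is Zariski dense, or if $d\le3$, then
Conjecture~\ref{conj:dml} holds for every curve $V\subset\bA^d$.
\end{theorem}

We deduce this from the following result.

\begin{theorem}\label{thm:main}
Let $X$ be a normal affine variety over $\C$ of dimension $d\ge2$, and let
$\Phi:X\to X$ be a birational morphism. Let $P\in X(\C)$ have a Zariski dense
orbit that meets $\Exc(\Phi)$ in a finite set. Assume that one of the following
holds:
\begin{itemize}
\item[(a)] $\C[X]$ is a unique factorization domain;
\item[(b)] every periodic subfield of $\C(X)$ has transcendence degree $0$, $1$
or $d$.
\end{itemize}
Then $V\cap\cO_\Phi(P)$ is finite for every curve $V\subset X$.
\end{theorem}

For example, let $a,b\in\C[t,y]$, and consider a sequence satisfying
$$u_{n+2}=a(n,u_{n+1})\,u_n+b(n,u_{n+1}),$$
with $a(n,u_{n+1})\ne0$ for large $n$. By Theorem~\ref{thm:affine}, the set of
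$n$ for which $(n,u_n,u_{n+1})$ lies on a given curve is eventually periodic.
When $a(t,y)=t$, the Jacobian at time $n$ is $-n$. The orbit then meets the
critical locus infinitely often modulo every prime, so no choice of prime
reduces the problem to the \'etale case.

\begin{remark}
Our results stop short of Conjecture~\ref{conj:dml} for all birational
morphisms. We do not treat $\dim V\ge2$, nor orbits that meet $\Exc(\Phi)$
infinitely often. For the latter, the predecessors of the points of
$V\cap\cO_\Phi(P)$ need not lie on a curve. Hypotheses (a) and (b) enter only
in Step~(vi) of the proof.
\end{remark}

Conjecture~\ref{conj:dml} was proved for automorphisms of affine varieties by
Bell \cite{Bell}, and for \'etale maps by Bell, Ghioca and Tucker \cite{BGT10}.
The closest predecessor of Theorem~\ref{thm:affine} is Xie's theorem on
birational polynomial maps of $\bA^2$ \cite{Xie14}, which he later extended to
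all polynomial maps of $\bA^2$ \cite{Xie17,Xie23}. Those proofs rest on a
description of the dynamics at infinity that is special to dimension two. For
curves in $\bA^d$, Yang and Zheng \cite{YZ1,YZ2,YZ3} have treated a large class
of maps that extend to endomorphisms of $\bP^d$. Such maps are finite, whereas a
birational polynomial map that is not an automorphism contracts a hypersurface.
For arbitrary maps, the exceptional return times are known to have Banach
density zero \cite{BGT15}.

Our proof starts, as in \cite{GTZ,Xie17,YZ1}, from Siegel's theorem. If
$V\cap\cO_\Phi(P)$ is infinite, then all the strict transforms
$\Phi^{-k}(V)$ are parametrized by Laurent polynomials $\phi_k$. We show that
Skolem's method applies, in spite of $p$-adic contraction, as soon as some
nonzero function $H$ vanishing on $V$ has $H\circ\phi_k$ bounded $p$-adically.
To find $H$, note that whenever $\phi_{k+j}$ crosses a contracted divisor,
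$\phi_k$ passes through a set of codimension two. We bound the number of such
passages, independently of the set, by an auxiliary differential polynomial.
Bounds of this kind are suggested by Vojta's conjecture on blowups (see
\cite{Sil,CZ}), and our count of monomials uses the weights of Green and
Griffiths \cite{GG} and the harmonic sum in Demailly's work \cite{Dem}. A
recurrence argument, in the spirit of \cite{Gig,BGT15}, then shows that on a
minimal quotient of $(X,\Phi)$ the crossings are negligible. This leaves so few
possible denominators that Gauss's lemma controls them all.

Section~\ref{sec:padic} contains the $p$-adic lemma and Section~\ref{sec:count}
the counting lemma. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}
and Theorem~\ref{thm:affine} in Section~\ref{sec:affine}.

\section{A lemma from $p$-adic dynamics}\label{sec:padic}

Fix an odd prime $p$. For a polynomial, Laurent polynomial or power series over
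$\C_p$, let $\|\cdot\|$ be the Gauss norm, the supremum of the absolute values
of the coefficients. The use of Mahler series below follows Poonen \cite{Poonen}.

\begin{lemma}\label{lem:padic}
Let $\Psi$ be a polynomial self-map of $\bA^m$ over $\Z_p$, let $P\in\Z_p^m$,
and put $P_n=\Psi^n(P)$. Let $B$ be $\bA^1$ or $\Gm$, and let
$\phi_k:B\to\bA^m$, for $k\ge0$, be morphisms over $\C_p$ such that
$\Psi\circ\phi_{k+1}=\phi_k$ and $\phi_0$ is defined over $\Z_p$. Suppose that
there are an infinite set $S\subset\N$ and points $t_n\in B(\Z_p)$ such that,
for each $k$, we have $\phi_k(t_n)=P_{n-k}$ for all large $n\in S$.

If $H\in\C_p[x_1,\dots,x_m]$ satisfies $H\circ\phi_0=0$ and
$\sup_k\|H\circ\phi_k\|<\infty$, then $H(P_n)=0$ for all $n$ in an infinite
arithmetic progression.
\end{lemma}

\begin{proof}
After shrinking $S$, we may assume that $t_n\to\tau\in B(\Z_p)$. The points
$y_k=\phi_k(\tau)$ lie in $\Z_p^m$ and satisfy $\Psi(y_{k+1})=y_k$. An infinite
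backward orbit in a finite set is periodic, so $(y_k)$ is periodic modulo every
power of $p$. Let $N$ be a multiple of its period modulo $p^2$, and put
$$G(z)=\frac{\Psi^N(y_0+pz)-y_0}{p},\qquad
\psi_k(\zeta)=\frac{\phi_{kN}(\tau+p\zeta)-y_0}{p}.$$
Then $G$ has coefficients in $\Z_p$ and is linear modulo $p$. Replacing $N$ by a
multiple, we may assume that $G\circ G\equiv G\pmod p$. We have
$G\circ\psi_{k+1}=\psi_k$, and $\psi_0$ has coefficients in $\Z_p$. The points
$z_k=\psi_k(0)$ lie in $\Z_p^m$, and each of them is the limit of a subsequence
of $(z_k)$.

For $h\in\C_p[z]$ put $\theta h=h\circ G$, and let $\Delta=1-\theta$. Then
\begin{equation}\label{eq:theta}
\|\theta h\|\le\|h\|,\qquad \|\theta\Delta h\|\le p^{-1}\|h\|.
\end{equation}
Let $\tilde H(z)=H(y_0+pz)$, and let $\cM$ be the span of the polynomials
$\theta^j\tilde H$ for $j\ge0$. Fix $i\ge0$, and let $\ell_k(h)$ be the
coefficient of $\zeta^i$ in $h\circ\psi_k$. Thus
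$\ell_{k+1}(\theta h)=\ell_k(h)$ and $|\ell_0(h)|\le\|h\|$. By hypothesis,
$\ell_k(h)$ is bounded in $k$ for each $h\in\cM$.

We claim that there is a constant $c$ such that, for infinitely many $k$,
\begin{equation}\label{eq:unif}
|\ell_k(h)|\le c\|h\|\qquad\text{for all }h\in\cM.
\end{equation}
The number $\ell_k(h)$ depends only on the Taylor polynomial $J_kh$ of order $i$
of $h$ at $z_k$. Choose $k_0$ so that $r=\dim J_{k_0}\cM$ is maximal. Choose
$h_1,\dots,h_r\in\cM$ and a nonzero $r\times r$ minor of the vectors
$J_{k_0}h_\alpha$. For infinitely many $k$, the point $z_k$ is so close to
$z_{k_0}$ that the corresponding minor of the $J_kh_\alpha$ has the same
absolute value. For such $k$, the maximality of $r$ and Cramer's rule give
$J_kh=\sum c_\alpha J_kh_\alpha$ with $|c_\alpha|=O(\|h\|)$, uniformly in $k$.
Since the $\ell_k(h_\alpha)$ are bounded, \eqref{eq:unif} follows.

Taking $k\ge M$ in \eqref{eq:unif} and using \eqref{eq:theta}, we obtain
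$$|\ell_0(\Delta^Mh)|=|\ell_k(\theta^k\Delta^Mh)|\le cp^{-M}\|h\|
\qquad(h\in\cM).$$
Next we remove the constant $c$, which depends on $i$. Expanding
$(\theta+\Delta)^{j+M}$ gives $1=\alpha\theta^j+\beta\Delta^M$ with
$\alpha,\beta\in\Z[\theta]$. Applying this identity to $\Delta^j\tilde H$, we get
$$|\ell_0(\Delta^j\tilde H)|\le\max\{p^{-j},cp^{-M}\}\,\|\tilde H\|.$$
Let $M\to\infty$. As $i$ was arbitrary,
\begin{equation}\label{eq:mahler}
\|(\Delta^j\tilde H)\circ\psi_0\|\le p^{-j}\|\tilde H\|\qquad\text{for all }j\ge0.
\end{equation}

Finally, choose a large $n_0\in S$ that is congruent modulo $N$ to infinitely
many elements of $S$, and write $t_{n_0}=\tau+p\zeta_0$ with $\zeta_0\in\Z_p$.
Then
$$H(P_{n_0+nN})=\sum_{j\ge0}(-1)^j\binom nj(\Delta^j\tilde H)(\psi_0(\zeta_0)).$$
By \eqref{eq:mahler}, and because $p\ge3$, the right side is a power series in
$n$ converging on the closed unit disk. It has infinitely many zeros in $\N$, so
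it vanishes identically.
\end{proof}

\section{A counting lemma}\label{sec:count}

Let $K$ be an algebraically closed field of characteristic zero, and let
$\omega$ be a nonprincipal ultrafilter on $\N$. A statement holds for
{\em $\omega$-most} $k$ if the set of $k$ for which it holds belongs to
$\omega$. The ultrapower $K(t)^\omega$ is the field of sequences $(f_k)$ in
$K(t)$, where two sequences are identified if they agree for $\omega$-most $k$.
It contains the ring $K[t]^\omega$ and carries the derivation $\partial=d/dt$,
whose field of constants is $K^\omega$. The degree of a rational function is its
degree as a self-map of $\bP^1$.

\begin{lemma}\label{lem:count}
Let $Y$ be an affine variety over $K$, with coordinates $y_1,\dots,y_m$. Let
$\gamma_k:\bA^1\dashrightarrow Y$ be rational maps, and let $h_k\ge1$ satisfy
$\deg(y_i\circ\gamma_k)\le h_k$ for all $i$. Assume that the induced
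homomorphism $K[Y]\to K(t)^\omega$ is injective.

Then there is a constant $c$ with the following property. For every closed set
$Z\subset Y$ of codimension at least two, and for $\omega$-most $k$,
$$\#\{t\in K:\gamma_k\text{ is regular at }t\text{ and }\gamma_k(t)\in Z\}\le ch_k.$$
\end{lemma}

The point of the lemma is that $c$ does not depend on $Z$.

\begin{proof}
Write $y_i\circ\gamma_k=p_{i,k}/p_{0,k}$ with polynomials of degree at most
$\delta_k=(m+1)h_k$. These define $p_0,\dots,p_m\in K[t]^\omega$. Let $\cF_j$ be
the field generated over $K$ by their derivatives of order at most $j$.

Choose $j\ge1$ so that the transcendence degree $s$ of $\cF_j/\cF_{j-1}$ is
minimal. Choose a transcendence basis of this extension among the
$\partial^jp_i$, and for $1\le\alpha\le s$ and $i\ge1$ let $z_{\alpha,i}$ be the
$i$-th derivative of its $\alpha$-th member. Differentiating algebraic relations
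gives $\partial\cF_j\subset\cF_j+\sum_\alpha\cF_jz_{\alpha,1}$. Hence
$\cF_{j+r}=\cF_j(z_{\alpha,i}:i\le r)$ for all $r$. By the minimality of $s$,
the $z_{\alpha,i}$ are algebraically independent over $\cF_j$.

Let $\cB_0$ be the $K$-algebra generated by the derivatives of the $p_i$ of
order at most $j$. Among these derivatives choose a transcendence basis
$x_1,\dots,x_\nu$ of $\cF_j/K$. For a suitable nonzero multiple $b\in\cB_0$ of
$p_0$, the ring $\cB=\cB_0[1/b]$ is flat over $K[Y]$ and satisfies
$\partial\cB\subset\cB+\sum_\alpha\cB z_{\alpha,1}$. The polynomial ring
$\cE=\cB[z_{\alpha,i}]$ is then stable under $\partial$. Give $z_{\alpha,i}$
weight $i$, and filter $\cB$ by the degree in a finite generating set containing
$x_1,\dots,x_\nu$. Then $\partial$ raises weights by at most $1$, and raises the
degrees of coefficients by at most a constant $\kappa$. None of these choices
depends on $Z$.

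By flatness, the preimage of $Z$ in $\Spec\cB$ lies in a finite union of
irreducible closed sets of codimension exactly two. Let $I_1,\dots,I_l$ be their
prime ideals.

\begin{claim}\label{claim:aux}
There are positive integers $D$ and $M$ with $D\le\max\{1,4s\}M$, and a nonzero
polynomial $Q$ over $K$, of degree at most $D$ in the $x_i$ and at most $D$ in
the $z_{\alpha,i}$, such that $\partial^iQ\in I_a\cE$ for all $0\le i<M$ and
$1\le a\le l$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:aux}]
We may assume that $l\ge1$. The elements of degree at most $D'$ in $\cB$ span a
space of dimension $O((D'+1)^{\nu-2})$ in $\cB/I_a$. If $s=0$, take $M=D$. There
are then $O(D^{\nu-1})$ linear conditions on at least $D^\nu/\nu!$ unknown
coefficients, so $Q$ exists for large $D$.

Now let $s\ge1$, fix $r\ge1$, and put $\cE_r=\cB[z_{\alpha,i}:i\le r]$. Fix
$I=I_a$, and consider the homomorphism
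$$\cE_r\to(\cE/I\cE)[[\epsilon]],\qquad
Q\mapsto\sum_{i\ge0}\frac{\partial^iQ}{i!}\epsilon^i.$$
If the image of $Q$ is nonzero, take its first nonzero coefficient, say that of
$\epsilon^i$. View this coefficient as a polynomial in the variables of weight
greater than $r$, and let $\mathfrak m$ be its largest monomial in a fixed
lexicographic order. We call $\epsilon^i\mathfrak m$ the {\em leading monomial}
of $Q$. Leading monomials are multiplicative.

Any three leading monomials are multiplicatively dependent. Indeed, lift a
transcendence basis of $\cB/I$ to $\nu-2$ elements of $\cB$, and adjoin the $sr$
variables of weight at most $r$. Every nonzero polynomial in these elements has
leading monomial $1$. Adjoining three elements with independent leading
monomials would therefore give $\nu+sr+1$ algebraically independent elements of
$\cE_r$, which is impossible.

For $i=0$ only $\mathfrak m=1$ occurs. For fixed $i>0$, it follows that the
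exponent vectors of the possible $\mathfrak m$ lie on a line. Some variable thus
has a different exponent in each of them, and we may list them as
$\mathfrak m_0,\mathfrak m_1,\dots$ with $\mathfrak m_e$ of weight at least
$er$. To ensure that $\partial^iQ\in I\cE$ for all $i<M$, it suffices to make
the coefficient of $\epsilon^i\mathfrak m_e$ vanish for every $i<M$ and every
$e$.

We now count. Let $\varrho(W)$ be the number of monomials of weight at most $W$
in the $z_{\alpha,i}$ with $i\le r$. As $W\to\infty$, it is asymptotic to a
constant times $W^{sr}$. Put
$$\lambda=\frac1r\sum_{i=1}^r\frac1i,\qquad D=\lfloor2\lambda W\rfloor,\qquad
M=\Big\lceil\frac{\lambda W}{2s}\Big\rceil.$$
The mean exponent of $z_{\alpha,i}$ in these monomials is asymptotic to
$W/(i(sr+1))$, a coordinate of the barycenter of a simplex. For large $W$ their
mean degree is therefore less than $\lambda W$, and at least half of them have
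degree at most $D$. We seek $Q\in\cE_r$ of weight at most $W$, so we have at
least $D^\nu\varrho(W)/(2\,\nu!)$ unknowns.

The number of linear conditions is at most
$$c_1M(D+\kappa M+1)^{\nu-2}\sum_{e\ge0}\varrho(W+M-er),$$
where $c_1$ is independent of $r$ and $W$. The sum is asymptotic to
$$\frac{W\varrho(W)}{r(sr+1)}\Big(1+\frac{\lambda}{2s}\Big)^{sr+1}.$$
Since $\lambda\le1$ and $\lambda r\le1+\log r$, the last factor is less than
$3\sqrt r$. Hence, for large $W$, there are at most
$c_2D^{\nu-1}Wr^{-3/2}\varrho(W)$ conditions, with $c_2$ independent of $r$ and
$W$. As $D\ge W/r$, the ratio of conditions to unknowns is at most
$2\,\nu!\,c_2/\sqrt r$. Taking first $r$ and then $W$ large proves the claim.
\end{proof}

The element $Q\in K[t]^\omega$ is nonzero, and is represented by polynomials
$Q_k$ of degree at most $2D\delta_k$. For each $i<M$, a power of $\partial^iQ$
lies in the ideal of $\cE$ generated by the equations of $Z$. The finitely many
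identities expressing this hold for $\omega$-most $k$. For such $k$, every $t$
with $b_k(t)\ne0$ and $\gamma_k(t)\in Z$ is a zero of $Q_k$ of multiplicity at
least $M$. The number to be bounded is thus at most
$$\deg b_k+2\max\{1,4s\}\,\delta_k,$$
and $\deg b_k=O(\delta_k)$ independently of $Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the following classical results.
\begin{itemize}
\item An irreducible affine curve with infinitely many points over a finitely
generated subring of $\C$ has genus zero and at most two places at infinity
(Siegel's theorem, in the form of \cite{Lang60}).
\item A normal variety over a finitely generated extension of $\Q$ has a
finitely generated divisor class group. Also, the unit group of a geometrically
integral variety over a field $L$ is finitely generated modulo $L^*$. For both
facts see \cite[Ch.~2, \S7]{Lang83}.
\item A finitely generated domain of characteristic zero embeds in $\Z_p$ for
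infinitely many primes $p$ \cite{Cassels}.
\end{itemize}

Suppose that an irreducible curve $V$ contains infinitely many of the points
$P_n=\Phi^n(P)$. We may assume that no $P_n$ lies in $E=\Exc(\Phi)$.

We work over a countable algebraically closed field $K\subset\C$ over which all
the data are defined. Put $A=K[X]$ and $F=K(X)$, and let $\sigma=\Phi^*$, an
automorphism of $F$ with $\sigma A\subset A$. All subfields of $F$ are assumed
to contain $K$. They are finitely generated over $K$, so there are only
countably many of them. Hypothesis (b) descends to $K$. So does (a): a
factorization over $\C$ into two functions having zeros can be specialized to
$K$, so an irreducible element of $A$ is prime in $\C[X]$, and hence in $A$.

\smallskip
{\bf Step (i).} We first parametrize the preimages of $V$.

Let $S=\{n:P_n\in V\}$. The restriction of $\Phi$ to $X\smallsetminus E$ is an
open immersion. Put $V_0=V$, and let $V_{k+1}$ be the closure of the preimage of
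$V_k$ under this immersion. Then $V_k$ is an irreducible curve, it contains
$P_{n-k}$ for all $n\in S$ with $n\ge k$, and $V_{k+1}\to V_k$ is birational.

The coordinates of all the $P_n$ lie in one finitely generated ring. By Siegel's
theorem there are birational maps $\phi_k:\bP^1\dashrightarrow V_k$, each with
one or two poles, such that
$$\Phi\circ\phi_{k+1}=\phi_k.$$
Every pole of $\phi_k$ is a pole of $\phi_{k+1}$, so the set of poles is
eventually constant. We are free to {\em shift}, that is, to replace $V$ by some
$V_{k_0}$. We may therefore assume that every $\phi_k$ is a finite morphism
$B\to X$, where $B$ is $\bA^1$ or $\Gm$. For large $n\in S$ there is a unique
$t_n\in B(K)$ with $\phi_0(t_n)=P_n$, and for each $k$ we have
$\phi_k(t_n)=P_{n-k}$ for all large $n\in S$.

Since $X$ is irreducible and $\Phi$ is dominant, each $P_\ell$ has a dense orbit
under each iterate $\Phi^m$. So we are also free to {\em pass to an iterate},
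replacing $(\Phi,P,\phi_k)$ by $(\Phi^m,P_\ell,\phi_{mk})$, where $\ell$ is
congruent modulo $m$ to infinitely many elements of $S$.

For a closed set $Z\subset X$, put $N_k(Z)=\phi_k^{-1}(Z)\subset B(K)$.

\begin{claim}\label{claim:periodic}
If $Z\ne X$ is closed and periodic, then $Z$ contains no $P_n$, and
$\bigcup_kN_k(Z)$ is finite.
\end{claim}

\begin{proof}
The set $Z$ lies in a closed set $Z'\ne X$ with $\Phi(Z')\subset Z'$. By
density, $Z'$ contains no $P_n$. Hence $N_0(Z')$ is finite, and it contains
every $N_k(Z)$.
\end{proof}

{\bf Step (ii).} Next we choose a quotient of $(X,\Phi)$ and measure the degrees
of the $\phi_k$ on it.

Among the periodic subfields of $F$ of transcendence degree at least two, let
$L$ be one of smallest transcendence degree. We may assume that $L$ is
algebraically closed in $F$ and, after passing to an iterate, that
$\sigma L=L$. Under hypothesis (b) we have $L=F$.

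By a {\em chart} we mean a smooth morphism $\pi:U\to Y$ inducing the inclusion
$L\subset F$, where $U\subset X$ is open and nonempty and $Y$ is smooth and
affine. By faithful flatness, for every point $x$ of the scheme $U$,
\begin{equation}\label{eq:flat}
\cO_{X,x}\cap K(Y)=\cO_{Y,\pi(x)}.
\end{equation}
Let $\Sigma$ be the complement of the union of all such $U$. Fix finitely many
charts $\pi_\alpha:U_\alpha\to Y_\alpha$ covering $X\smallsetminus\Sigma$, and
fix coordinates on each $Y_\alpha$. For some $i_0$ we have
$$\Sigma_\infty:=\bigcap_{i\ge0}\Phi^{-i}(\Sigma)
=\bigcap_{i=0}^{i_0}\Phi^{-i}(\Sigma).$$
This is a proper periodic closed set, so it does not contain $V_{i_0}$. After
shifting, we may thus assume that $V_0\not\subset\Sigma$. If $\pi:U\to Y$ is a
chart, then $\pi\circ\Phi$ gives a chart on $\Phi^{-1}(U)\smallsetminus E$.
Hence no $V_k$ lies in $\Sigma$.

Let $h_k$ be the maximum of $1$ and the numbers $\deg(y\circ\phi_k)$, where
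$y\in L$ runs over the coordinates of those $Y_\alpha$ for which $U_\alpha$
meets $V_k$. Then there is a constant $c$ such that
\begin{equation}\label{eq:compare}
c^{-1}h_k\le h_{k+1}\le ch_k\qquad\text{for all }k.
\end{equation}
To see this, let $f\in L$. Finitely many expressions for $f$ as a quotient of
elements of $K[Y_\alpha]$ cover its domain of regularity on $Y_\alpha$. By
\eqref{eq:flat}, it follows that $\deg(f\circ\phi_k)\le c_fh_k$ whenever $f$ is
regular at the generic point of $V_k$. Now take $f=\sigma^{\pm1}y$ for the
coordinates $y$, and recall that $\Phi$ is a local isomorphism at the generic
point of each $V_k$.

\smallskip
{\bf Step (iii).} In this step we construct an ergodic measure on the
ultrafilters of indices $k$.

Let $\Omega=\beta\N\smallsetminus\N$ be the compact space of nonprincipal
ultrafilters. It has a homeomorphism $\omega\mapsto\omega+1$, characterized by
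$\lim_{\omega+1}a_k=\lim_\omega a_{k+1}$. By \eqref{eq:compare}, the function
$\rho(\omega)=\lim_\omega h_{k+1}/h_k$ is positive and continuous. Any weak limit
point of the uniform measures on $\{0,\dots,N-1\}$ is an invariant Radon
probability measure on $\Omega$. It gives $\log\rho$ a nonnegative integral,
because $\sum_{k<N}\log(h_{k+1}/h_k)\ge-\log h_0$. The maximum of this integral
over all invariant Radon probability measures is attained at an extreme point.
So there is an ergodic invariant probability measure $\mu$ with
\begin{equation}\label{eq:mean}
\int\log\rho\,d\mu\ge0.
\end{equation}

All functions on $\Omega$ used below are Borel, being built from limits by
countably many operations. We use Poincar\'e recurrence in the following form:
if a Borel function takes countably many values, then for almost every $\omega$
it takes the same value at $\omega$ and at $\omega+m$ for some $m\ge1$.

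\begin{claim}\label{claim:generic}
For almost every $\omega$, the map $f\mapsto(f\circ\phi_k)$ defines an embedding
$F\subset K(t)^\omega$, and $F\cap K^\omega=K$.
\end{claim}

\begin{proof}
Let $Z(\omega)$ be the smallest closed set containing $V_k$ for $\omega$-most
$k$. Then $\Phi(Z(\omega+1))\subset Z(\omega)$. By recurrence, $Z(\omega)$ is
almost surely periodic, and so $Z(\omega)=X$ by Claim~\ref{claim:periodic}. This
gives the embedding.

The field $C(\omega)=F\cap K^\omega$ satisfies $C(\omega+1)=\sigma C(\omega)$.
Hence, almost surely, $\sigma^mC(\omega)=C(\omega)$ for some $m\ge1$. Suppose
that $C(\omega)\ne K$. Choose a smooth morphism $\pi:U\to Y$ from an open subset
of $X$ to an affine model of $C(\omega)$. For some $k$, the set $V_k\cap U$ is
nonempty and lies in a component $W$ of a fiber $\pi^{-1}(y)$. Choose
$P_a,P_b\in W$ with $a<b$ and $m\mid b-a$.

For $f\in K[Y]$, the function $\sigma^{b-a}f$ lies in $K(Y)$ and is regular at
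$P_a$. As in \eqref{eq:flat}, it is regular at $y$. It is therefore constant on
$W$, with value $f(\pi(P_b))=f(y)$. So $\Phi^{b-a}$ maps a neighborhood of $P_a$
in $W$ into the component of the smooth fiber $\pi^{-1}(y)$ through $P_b$, which
is $W$. Thus $\overline W\ne X$ is periodic, contradicting
Claim~\ref{claim:periodic}.
\end{proof}

By \eqref{eq:compare} and ergodicity, $\lim_\omega h_k$ is either almost surely
finite or almost surely infinite. We call these the {\em bounded} and
{\em unbounded} cases.

\smallskip
{\bf Step (iv).} We now apply Lemma~\ref{lem:count}.

For $f\in L^*$, let $\Ind(f)\subset X$ be the set of points where neither $f$
nor $1/f$ is regular. It is closed of codimension at least two. Call a subset of
$X$ {\em thin} if it lies in a finite union of such sets. Since
$\Phi(\Ind(f))\subset\Ind(\sigma^{-1}f)$, the image of a thin set is thin.

\begin{claim}\label{claim:thin}
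For almost every $\omega$, the numbers $\lim_\omega|N_k(Z)|/h_k$ are bounded as
$Z$ runs over all thin closed sets.
\end{claim}

\begin{proof}
Let $t\in N_k(Z)$ lie outside the finite set $\bigcup_jN_j(\Sigma_\infty)$, and
let $k\ge i_0$. Then $\phi_{k-i}(t)\in U_\alpha\cap\Phi^i(Z)$ for some
$\alpha$ and some $0\le i\le i_0$. The map $\pi_\alpha$ sends
$U_\alpha\cap\Ind(f)$ into the indeterminacy locus of $f$ on $Y_\alpha$. So it
sends $U_\alpha\cap\Phi^i(Z)$ into a closed set of codimension at least two. By
Claim~\ref{claim:generic}, we may apply Lemma~\ref{lem:count} to the maps
$\pi_\alpha\circ\phi_k$ and the ultrafilters $\omega-i$. The claim then follows
from \eqref{eq:compare}.
\end{proof}

Call a prime divisor $D\subset X$ {\em bad} if $\Phi^j(D)$ is thin for some
$j\ge0$. Let $\Theta$ be the union of the finitely many bad divisors contained
in $E$. Every bad divisor is mapped into $\Theta$ by an iterate of $\Phi$,
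because the last of its images that is dense in a divisor is contracted by
$\Phi$. Choose $j_0$ so that $\Phi^{j_0}(\Theta)$ is thin. Then
$N_{k+j}(\Theta)\subset N_{k-j_0}\big(\overline{\Phi^{j+j_0}(\Theta)}\big)$, so
Claim~\ref{claim:thin} gives
\begin{equation}\label{eq:finite}
\sup_{J\ge0}\ \lim_\omega\frac1{h_k}\Big|\bigcup_{j=0}^JN_{k+j}(\Theta)\Big|<\infty
\qquad\text{almost surely.}
\end{equation}

{\bf Step (v).} We deduce that the curves $V_k$ rarely cross bad divisors.

\begin{claim}\label{claim:rare}
There is a finite set $T\subset B(K)$ such that
$$\lim_\omega|N_k(\Theta)\smallsetminus T|/h_k=0\qquad\text{almost surely.}$$
\end{claim}

\begin{proof}
In the unbounded case take $T=\emptyset$. In the bounded case, let $T(\omega)$
be the set of $t\in B(K)$ for which there is a $j\ge0$ with
$t\in N_{k+j}(\Theta)$ for $\omega$-most $k$. This set is almost surely finite
by \eqref{eq:finite}, and $T(\omega+1)\subset T(\omega)$. By recurrence and
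ergodicity, it is almost surely equal to a fixed finite set $T$.

Put $N'_k(Z)=N_k(Z)\smallsetminus T$, and let $b(\omega)$ be the quantity in
\eqref{eq:finite} with $N'$ in place of $N$. By its definition,
$$b(\omega)\ge\rho(\omega)\,b(\omega+1).$$
Suppose that the claim is false. Then $b>0$ on a set of positive measure, and
hence almost surely, by this inequality and ergodicity. The function
$$\eta(\omega)=\log b(\omega)-\log b(\omega+1)-\log\rho(\omega)$$
is nonnegative. Almost surely, $b(\omega+n)$ is bounded away from zero along a
sequence $n\to\infty$. Along that sequence the Birkhoff averages of $\eta$ have
upper limit at most $-\int\log\rho\,d\mu$. By \eqref{eq:mean} and the ergodic
theorem, $\eta=0$ almost surely. Therefore
\begin{equation}\label{eq:conserve}
b(\omega)=b(\omega+j)\lim_\omega h_{k+j}/h_k\qquad\text{for all }j\ge0.
\end{equation}

For closed $Z\subset\Theta$ put
$m_Z(\omega)=b(\omega)^{-1}\lim_\omega|N'_k(Z)|/h_k$. Choose $Z$ minimal such
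that $m_Z$ is not almost surely zero. There is an $\epsilon>0$ such that, for
almost every $\omega$, we have $m_Z(\omega+j)>\epsilon$ for infinitely many
$j\ge0$. For these $j$, \eqref{eq:conserve} gives
$$\lim_\omega|N'_{k+j}(Z)|/h_k>\epsilon\,b(\omega).$$
The corresponding limit for any finite union of these sets is at most
$b(\omega)$. So there are $i<j$ for which the set
$$N'_{k+i}(Z)\cap N'_{k+j}(Z)=N'_{k+j}\big(Z\cap\Phi^{-(j-i)}(Z)\big)$$
gives a positive limit. One pair $(i,j)$ serves for a set of $\omega$ of
positive measure. The minimality of $Z$ now gives $\Phi^{j-i}(Z)\subset Z$.

By Claim~\ref{claim:periodic}, all the $N_k(Z)$ lie in one finite set. In the
unbounded case this gives $m_Z=0$ almost surely. In the bounded case, $N_k(Z)$
equals a fixed set for $\omega$-most $k$, and that set lies in $T(\omega)=T$.
Again $m_Z=0$ almost surely, a contradiction.
\end{proof}

{\bf Step (vi).} In this step we find regular functions whose images under
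negative powers of $\sigma$ have few denominators.

In the unbounded case, put
$$L_0(\omega)=\{f\in L:\lim_\omega\deg(f\circ\phi_k)/h_k=0\}.$$
This is a field, and $L_0(\omega+1)=\sigma L_0(\omega)$, so it is almost surely
periodic. It is algebraically closed in $L$, since the degree of a root of a
monic equation over $K(t)$ is at most the sum of the degrees of the
coefficients. It differs from $L$ by the definition of $h_k$. By the minimality
of $L$, it therefore has transcendence degree at most one, almost surely.

Fix $\omega$ such that all the almost sure statements above hold at $\omega+i$
for every $i\in\Z$. Put $L_0=L_0(\omega)$ in the unbounded case and $L_0=K$ in
the bounded case. Fix $m\ge1$ with $\sigma^mL_0=L_0$. The {\em rank} of an
abelian group is the dimension of its tensor product with $\Q$.

\begin{claim}\label{claim:KO}
Let $G'$ be a subgroup of $F^*$.
\begin{enumerate}
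\item Suppose that there is a finite set $T'\subset\bP^1(K)$ which, for each
$g\in G'$, contains the zeros and poles of $g\circ\phi_k$ for $\omega$-most $k$.
Then $G'$ has finite rank modulo $K^*$.
\item In the unbounded case, suppose that $G'\subset L^*$ and that, for each
$g\in G'$, the number of distinct zeros and poles of $g\circ\phi_k$ is $o(h_k)$
along $\omega$. Then $G'$ has finite rank modulo $L_0^*$.
\end{enumerate}
\end{claim}

\begin{proof}
We use the argument of Kolchin and Ostrowski \cite{Kolchin}. Let
$\cL\subset K(t)^\omega$ consist of the sequences of degree $O(1)$ in case (1),
and of degree $o(h_k)$ in case (2). It is a field that contains $K^\omega$ and
is stable under $\partial$. By hypothesis, $\partial g/g\in\cL$ for $g\in G'$.

Any $d+1$ elements of $G'$ are algebraically dependent over $K$. Take a shortest
linear relation over $\cL$ among Laurent monomials in them, normalized so that
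one term is $1$. Its derivative is a shorter relation, so every term is a
constant. Hence some nontrivial monomial lies in $\cL$, and $G'/(G'\cap\cL)$ has
rank at most $d$. This proves (2). For (1), the orders at the points of $T'$
give a homomorphism $G'\cap\cL\to\Z^{T'}$. Its kernel lies in $K^*$ by
Claim~\ref{claim:generic}.
\end{proof}

Let $G\subset F^*$ be the group of functions whose divisors on $X$ are supported
on bad divisors. A prime divisor that $\Phi$ maps into a bad divisor is bad, so
$\sigma G\subset G$.

\begin{claim}\label{claim:rank}
The group $G$ has finite rank modulo $L_0^*$.
\end{claim}

\begin{proof}
For $g\in G$, the zeros and poles of $g\circ\phi_k$ in $B$ lie in
$\bigcup_{i=0}^{i_g}N_{k-i}(\Theta)$ for some $i_g$. In the bounded case, we
conclude by Claims~\ref{claim:rare} and~\ref{claim:KO}(1). In the unbounded
case, Claims~\ref{claim:rare} and~\ref{claim:KO}(2) show that $G\cap L^*$ has
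finite rank modulo $L_0^*$. It remains to show that $G$ has finite rank modulo
$L^*$. This is trivial if $L=F$, so we may assume that $A$ has unique
factorization.

Let $D$ be a bad divisor whose valuation is trivial on $L$. For large $j$ the
set $\Phi^j(D)$ is thin. If it met some $U_\alpha$, a nonzero
$f\in K[Y_\alpha]$ would vanish on $\Phi^j(D)\cap U_\alpha$, and then
$\sigma^jf\in L^*$ would vanish along $D$. Hence $\Phi^j(D)\subset\Sigma$ for
all large $j$, and so $\Phi^j(D)\subset\Sigma_\infty$ for some $j$. For large
$k$, the set $N_k(D)$ therefore lies in the finite set
$\bigcup_iN_i(\Sigma_\infty)$. Claim~\ref{claim:KO}(1), applied to the group
generated by the equations of these divisors, shows that there are only finitely
many such $D$.

Take a chart $U\to Y$ with $U$ disjoint from them. Its generic fiber is
geometrically integral, because $L$ is algebraically closed in $F$. The elements
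of $G$ are units on this fiber, so $G$ is finitely generated modulo $L^*$.
\end{proof}

\begin{claim}\label{claim:denom}
There are algebraically independent $a_1,a_2\in A$ and a finitely generated
group $\Gamma\subset F^*$ with the following property. For $i=1,2$ and every
$j\ge0$ divisible by $m$, some positive power of $\sigma^{-j}a_i$ is the product
of an element of $A$ and an element of $L_0^*\Gamma$.
\end{claim}

\begin{proof}
{\bf Case 1.} Suppose that $A$ has unique factorization. By
Claim~\ref{claim:rank}, we can choose a finitely generated $\Gamma\subset G$
such that every element of $G$ has a positive power in $L_0^*\Gamma$. The map
$\sigma^m$ is injective on the finite-dimensional space
$(GL_0^*/L_0^*)\otimes\Q$, hence bijective. So $\sigma^{-j}g$ also has a
positive power in $L_0^*\Gamma$ whenever $g\in G$ and $m\mid j$.

Let $f=a/b\in L^*$ and $\sigma^{-j}f=a'/b'$ be written in lowest terms. Then
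$\sigma^ja'=ga$ and $\sigma^jb'=gb$ for some $g\in A$. The map $\Phi^j$ sends
the zero set of $g$ into $\{a'=b'=0\}=\Ind(\sigma^{-j}f)$, so $g\in G$. Hence
$\sigma^{-j}a=a'/\sigma^{-j}g$ has the required form. The numerators of the
elements of $L^*$, in all their reduced expressions, generate a field containing
$L$. Two of them are therefore algebraically independent.

{\bf Case 2.} Suppose that $L=F$. Every closed set of codimension at least two
is then thin, because a Noetherian local ring of dimension at least two is not a
valuation ring. So the bad divisors are those contracted by an iterate of
$\Phi$. By normality, they include all the divisors contained in $E$.

Put $E'=X\smallsetminus\Phi(X\smallsetminus E)$. Strict transform is a bijection
from the prime divisors not contained in $E$ to those not contained in $E'$. Let
$\cD$ be the set of prime divisors obtained from those in $E\cup E'$ by
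iterating this bijection or its inverse. For $a\in A$ and $j\ge0$, all the poles
of $\sigma^{-j}a$ belong to $\cD$. If $D\in\cD$ and $j$ is large, then either
$D$ is bad or no divisor dominates $D$ under $\Phi^j$. In both cases every prime
divisor in $\Phi^{-j}(D)$ is bad. Thus, if $G^+$ is the group of functions with
divisor supported on $\cD$, each finite subset of $G^+$ is sent into $G$ by a
power of $\sigma^m$. By Claim~\ref{claim:rank}, $G^+$ has finite rank modulo
$L_0^*$.

All the members of $\cD$ are defined over one finitely generated field, so their
classes generate a finitely generated group. Suppose that infinitely many of
them had valuations trivial on $L_0$. The principal divisors supported on these
would form a group of infinite rank, and no nonzero such divisor comes from
$L_0^*$. This contradicts the previous paragraph.

We can therefore choose a nonzero $b\in A$ vanishing on all members of $\cD$
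whose valuations are trivial on $L_0$. If $L_0\ne K$, choose
$u\in L_0\smallsetminus K$ and arrange also that $u\in A[1/b]$. Any member of
$\cD$ on which $b$ does not vanish is then a zero of $u-c$ for some $c\in K$.
Hence $\sigma^{-j}a\in L_0^*\cdot A[1/b]$ for all $a\in A$ and $j\ge0$. We take
$\Gamma=b^{\Z}$ and any algebraically independent $a_1,a_2\in A$.
\end{proof}

{\bf Step (vii).} Finally we choose a prime and apply Lemma~\ref{lem:padic}.

If $L_0\ne K$, write $L_0=K(u)[v]$ with $u$ transcendental and $v\ne0$ integral
over $K[u]$. If $L_0=K$, ignore all mention of $u$ and $v$ below. Write $u$, $v$
and a finite set of generators of $\Gamma$ as quotients of elements of a finite
set $\Lambda\subset A\smallsetminus\{0\}$. By Claim~\ref{claim:generic}, we may
shift so that no element of $\Lambda$ vanishes on $V_0$ and $u\circ\phi_0$ is
nonconstant. All elements of $L_0^*\Gamma$ are then units at the generic point
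of $V_0$. After this, pass to the iterate $\Phi^m$, so that
Claim~\ref{claim:denom} applies to every $j\ge0$.

Embed $X$ in an affine space, and extend $\Phi$ to a polynomial self-map $\Psi$
of that space. For a finitely generated ring $R\subset K$, let $A_R\subset A$ be
the $R$-algebra generated by the coordinates. By spreading out, we can choose
$R$ with the following properties.
\begin{enumerate}
\item The data $X$, $\Psi$, $P$, $\phi_0$, $\Lambda$ and the minimal polynomial
of $v$ over $K(u)$ are defined over $R$. The $R$-module $A_R$ is free, and
$R[B]$ is integral over $\phi_0^*A_R$.
\item For each homomorphism from $R$ to an algebraically closed field $\kappa$,
the ring $A_R\otimes\kappa$ is a domain on which $\sigma$ is injective.
\item Over each such $\kappa$, the functions $a\circ\phi_0$ for $a\in\Lambda$
remain nonzero, $u\circ\phi_0$ remains nonconstant, and the minimal polynomial
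of $v$ remains irreducible over $\kappa(u)$.
\end{enumerate}
Embed $R$ in $\Z_p$ for an odd prime $p$. As $K$ is countable, this extends to
an embedding $K\subset\C_p$. For large $n\in S$, the number $t_n$ lies in the
fraction field of $R$, and (1) shows that $t_n\in B(\Z_p)$.

For $a\in A$, let $|a|$ be the largest absolute value of its coordinates in an
$R$-basis of $A_R$. By (2), this extends to an absolute value on $F$ with
$|\sigma f|=|f|$. Since $\phi_0$ is defined over $R$,
\begin{equation}\label{eq:gauss1}
\|a\circ\phi_0\|\le|a|\qquad(a\in A).
\end{equation}
Extend the Gauss norm multiplicatively to $K(t)$. We claim that
\begin{equation}\label{eq:gauss2}
\|g\circ\phi_0\|=|g|\qquad(g\in L_0^*\Gamma).
\end{equation}
By (3), both sides equal $1$ on $\Lambda$, and hence on $\Gamma$. On $L_0$ the
two sides are absolute values. Both restrict to the Gauss norm on $K(u)$,
because the reductions of $u\circ\phi_0$, and hence of $u$, are nonconstant.
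That norm has only one extension to $L_0$, because the minimal polynomial of $v$
has irreducible reduction. This proves \eqref{eq:gauss2}.

Claim~\ref{claim:denom}, together with \eqref{eq:gauss1} and \eqref{eq:gauss2},
now gives
$$\|a_i\circ\phi_k\|=\|(\sigma^{-k}a_i)\circ\phi_0\|\le|\sigma^{-k}a_i|=|a_i|$$
for $i=1,2$ and all $k\ge0$. Some nonzero polynomial $H$ in $a_1$ and $a_2$
vanishes on the curve $V_0$. Then $H$ is a nonzero element of $A$, and
$\sup_k\|H\circ\phi_k\|<\infty$. By Lemma~\ref{lem:padic}, $H$ vanishes on the
orbit of some $P_\ell$ under some iterate of $\Phi$. That orbit is dense in $X$
by Step~(i). This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:affine}}\label{sec:affine}

\begin{proof}
It suffices to prove the conclusion after discarding finitely many $n$, and
separately on each residue class modulo any given integer. The Zariski closures
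of the tails of the orbit stabilize, and $\Phi$ permutes the irreducible
components of the stable closure. By induction on the dimension, we may
therefore assume that the orbit avoids $E=\Exc(\Phi)$, that its closure $X$ is
irreducible, and that $\Phi$ maps $X$ dominantly to itself.

If $\dim X\le1$, then $V\cap X$ is finite or equal to $X$, and the conclusion is
immediate. If $X=\bA^d$ with $d\ge2$, apply Theorem~\ref{thm:main}(a).

In the remaining case $X$ is a surface in $\bA^3$. Since $\Phi$ is an open
immersion outside $E$, its restriction to $X\smallsetminus E$ is an open
immersion into $X$. Hence $\Phi$ lifts to a birational morphism of the
normalization of $X$. Any lift of $P$ has a dense orbit that avoids the
exceptional locus of this morphism. Hypothesis (b) holds for every surface, so
Theorem~\ref{thm:main} shows that the lifted orbit meets the preimage of $V$ in
a finite set.
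\end{proof}

\end{document}
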